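# Convex polyhedra with vertices on the one-sheeted hyperboloid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steiner asked in 1832 which convex polyhedra can be realized with all their vertices on a quadric. For smooth quadrics one case has remained: polyhedra which have their vertices on the one-sheeted hyperboloid but do not lie on one side of it. We settle this case. If no face is tangent to the hyperboloid, such a polyhedron has one of two explicit combinatorial structures and is determined by its dihedral angles. The angles that occur are the solutions of a system of linear equations and inequalities. Polyhedra with tangent faces contribute two further families.

## 1. Introduction

### 1.1. Polyhedra and quadrics

Problem 77 in Steiner's book [St] asks whether every convex polyhedron is combinatorially equivalent to one inscribed in a sphere or in some other quadric. Since Steinitz found counterexamples for the sphere, the problem has been to say which polyhedra are. Projectively there are two smooth quadric surfaces, and a polyhedron with vertices on one of them either stays on one side of it or crosses it. Three of these four cases have been settled, each by describing dihedral angles.

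- Polyhedra inside the sphere are the ideal hyperbolic polyhedra, characterized by Rivin [Ri, HRS].
- Polyhedra on one side of the hyperboloid are the ideal anti-de Sitter polyhedra, characterized by Danciger, Maloni and Schlenker [DMS].
- Polyhedra crossing the sphere were characterized by H. Chen and Schlenker [CS1], who proposed the hyperboloid and the cylinder as the remaining steps.

Q. Chen and Schlenker [CS2] extended [DMS] to hyperideal polyhedra, whose vertices may lie beyond the hyperboloid. In both [DMS] and [CS2], every edge meets anti-de Sitter space and every face is space-like. The fourth case, treated here, involves edges and faces of both causal types. We do not treat singular quadrics such as the cylinder.

### 1.2. Anti-de Sitter geometry

Let $Q\subset\mathbb{RP}^3$ be the hyperboloid. It separates anti-de Sitter space from its dual. A *polyhedron* is a three-dimensional convex polytope in some affine chart. It is *inscribed* if its vertices lie on $Q$, and *transverse* if in addition no face lies in a plane tangent to $Q$.

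Through each edge $e$ of a transverse polyhedron pass exactly two tangent planes. The *dihedral angle* $\theta(e)$ is half the logarithm of the absolute value of their cross-ratio with the two faces at $e$. Its sign is fixed in Section 2.3. For ideal anti-de Sitter polyhedra it is the usual exterior angle.

### 1.3. Drums and necklaces

A *cap* is a polygon cut by non-crossing diagonals. A cap with two sides is collapsed to one edge.

A *ladder* on two disjoint paths, its *rails*, is a family of non-crossing edges between them, its *rungs*. Every vertex of the rails must lie on a rung, and there must be *end rungs* joining the two first vertices and the two last vertices. A rail may be a single vertex. Ladders on two cycles are defined likewise, without end rungs.

A **drum** is a graph on the sphere made of two disjoint cycles of length at least $2$, each bounding a cap, joined by a ladder.

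A **necklace** is built from $k\ge1$ cyclically ordered *beads*. A bead is either a single vertex $L=T=R=B$, or a cycle divided by its *corners* $L,T,R,B$ into four paths: *upper* ($L$ to $T$), *right* ($T$ to $R$), *lower* ($R$ to $B$) and *left* ($B$ to $L$). The right and left paths have at least one edge. If $k=1$, so do the other two. The sphere is filled as follows.

- Inside each cycle is a ladder on the upper and lower paths, with end rungs $LB$ and $TR$. These two rungs cut off two *side caps*.
- In the $j$-th *gap*, the right path of bead $j$ is joined to the left path of bead $j+1$ by a ladder with end rungs $T_jL_{j+1}$ and $R_jB_{j+1}$.
- The two remaining regions, bordering the upper and the lower paths respectively, are caps.

The end rungs are called *seams*. If a side of a two-sided cap is a seam, so is the collapsed edge.

### 1.4. Main results

**Definition 1.1.** A function $\theta$ on the edges of a drum or necklace with $N$ vertices is *admissible* if:

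(i) on edges which are not seams, $\theta<0$ on the rungs and $\theta>0$ elsewhere;

(ii) the sum of $\theta$ at each vertex is $0$;

(iii) for each union $U$ of consecutive beads with $2\le|U|\le N-2$, the sum of $\theta$ over the edges leaving $U$ is positive.

**Theorem 1.2.** *The graph of a transverse polyhedron is a drum or a necklace, and its dihedral angles are admissible. Conversely, let $\theta$ be admissible on a $3$-connected drum or necklace with $N\ge5$ vertices. Then there is a transverse polyhedron with this structure and these angles, unique up to projective transformations preserving $Q$.*

When all beads are single vertices, this is [DMS, Theorem 1.4]. A larger bead resembles a hyperideal vertex of [CS2], in that the angles around it have positive sum. Drums, with conditions (i) and (ii), appear in [CS1] as the answer for the sphere.

Suppose a gap has four distinct corners $T_j,R_j,B_{j+1},L_{j+1}$. The cycle of seams through them encloses the ladder of the gap and two side caps. To *insert a belt* is to cut along this cycle and glue in a ring of four quadrilaterals.

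For a set $J$ of such gaps, call $\theta$ *$J$-admissible* if (i) and (iii) hold and (ii) is relaxed as follows. The vertex sums may be any linear combination, over $j\in J$, of the functions equal to $1$ at $T_j,B_{j+1}$, to $-1$ at $R_j,L_{j+1}$, and to $0$ elsewhere.

**Theorem 1.3.** *A $3$-connected planar graph with $N\ge5$ vertices is the graph of a polyhedron with all vertices on $Q$ if and only if it is one of the following:*

1. *a drum or necklace with an admissible function;*
2. *a necklace with a $J$-admissible function, with belts inserted at the gaps in $J$;*
3. *a prism over a polygon with an even number of sides, with any non-crossing diagonals added to its bases.*

*If no edge is allowed to lie in $Q$, exactly the graphs in (1) occur.*

With [Ri] and [CS1], this answers Steiner's question for all smooth quadrics. Once the combinatorial structure is chosen, the criterion is a linear program with $O(N^2)$ constraints.

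### 1.5. Outline of the proofs and organization

**Proposition 1.4.** *The graph of a transverse polyhedron is a drum or a necklace, and its dihedral angles are admissible.*

A *frame* records the lengths of the two cycles of a drum, or of the paths of all beads of a necklace. Fix a frame with $N\ge5$ labelled vertices, other than a necklace of one-vertex beads.

Let $\mathcal A$ be the space of drums or necklaces with this frame, each carrying an admissible function. They are not assumed to be $3$-connected. In the topology of $\mathcal A$, a diagonal or a rung other than a seam disappears when its weight reaches $0$. Let $\mathcal P$ be the set of transverse polyhedra with this frame, up to projective transformations preserving $Q$. The angles define a map $\Psi:\mathcal P\to\mathcal A$.

**Proposition 1.5.** *$\mathcal A$ is connected and $\mathcal P$ is not empty.*

**Lemma 1.6.** *The image of $\Psi$ is closed.*

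**Lemma 1.7.** *The image of $\Psi$ is open, and $\Psi$ is injective.*

These four statements are proved in Sections 3, 5, 4 and 6 respectively. Theorem 1.3 is proved in Section 7.

This deformation scheme is the one used in [Ri, DMS, CS1, CS2], and the proof of Lemma 6.1 adapts the duality between shearing and bending from [DMS]. The main new points are the necklace structure and a properness argument that allows both causal types.

## 2. Background materials

### 2.1. Coordinates

Write $\mathbb R^4=\mathbb R^2\otimes\mathbb R^2$, so that $Q=\mathbb{RP}^1\times\mathbb{RP}^1$, with coordinates $(x,y)$. The lines on which $x$ or $y$ is constant are the *rulings*. A plane is tangent to $Q$ exactly when it contains a ruling. Any other plane meets $Q$ in the graph of a Möbius map, and is called *increasing* or *decreasing* accordingly. If a tangent plane is sent to infinity, $Q$ becomes the surface $z=xy$.

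An inscribed polyhedron $P$ is the projectivization of a cone generated by vectors $v_i=\xi_i\otimes\eta_i$. Put
$$a_{ij}=\det(\xi_i,\xi_j),\qquad b_{ij}=\det(\eta_i,\eta_j),\qquad m_{ij}=b_{ij}/a_{ij},\qquad \mu_{ij}=\log|m_{ij}|.$$
The segment $ij$ is *increasing* or *decreasing* according to the sign $\epsilon_{ij}$ of $m_{ij}$. The two kinds lie on the two sides of $Q$. Reversing the orientation of $y$ exchanges the kinds.

For the standard orientation of $\mathbb R^4$,
$$\det(v_i,v_h,v_j,v_l)=a_{ih}a_{il}a_{hj}a_{jl}\,(m_{ih}m_{jl}-m_{il}m_{hj}).\tag{1}$$
We triangulate the faces by diagonals. We orient $\partial P$ so that $\det(v_i,v_j,v_l,\cdot)\ge0$ on the cone for each positively ordered triangle $(i,j,l)$.

### 2.2. Faces

Let $P$ be transverse. In an affine chart containing $P$, the vertices of a face $F$ lie on a smooth conic. The segment between two of them is of the same kind as $F$ if and only if they lie on the same branch.

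If all vertices lie on one branch, $F$ is *pure*. Otherwise $F$ is *mixed*. It then has at most two vertices on each branch, since the middle one of three would not be extreme. So a mixed face is a triangle or a quadrilateral. It has one or two edges of its own kind, its *chords*, and two edges of the other kind. Apart from vertices, it meets $Q$ in one arc for each chord, with the same endpoints.

### 2.3. Vertices and dihedral angles

Fix a vertex $i$, and choose $\xi^*,\eta^*$ with $\det(\xi_i,\xi^*)=\det(\eta_i,\eta^*)=1$. For a neighbour $j$, write
$$\xi_j=a_{ij}(X_j\xi_i+\xi^*),\qquad \eta_j=b_{ij}(Y_j\eta_i+\eta^*),\qquad W_j=(X_j,Y_j).$$
Modulo $v_i$, the vector $v_j$ has coordinates $a_{ij}b_{ij}(W_j,1)$. For a triangle $f=(i,j,l)$, set
$$s_f=W_l-W_j=-\Big(\frac{a_{jl}}{a_{ij}a_{il}},\ \frac{b_{jl}}{b_{ij}b_{il}}\Big),\qquad d_f=\epsilon_{ij}\epsilon_{il}\,s_f.$$
The $s_f$ at $i$ sum to $0$. The slope of $d_f$ is positive exactly when $f$ is increasing.

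By convexity, as we cross an edge going around $i$, the vector $d_f$ turns by an angle less than $\pi$. It turns counterclockwise if the edge is increasing and clockwise if it is decreasing. The intermediate directions correspond to the support planes through the edge, and those parallel to an axis correspond to tangent planes.

If $f=(i,h,j)$ and $f'=(i,j,l)$, the dihedral angle is
$$\theta(ij)=\tfrac12\log\Big|\frac{\text{slope of }d_{f'}}{\text{slope of }d_f}\Big|=\tfrac12(\mu_{ih}+\mu_{jl}-\mu_{il}-\mu_{hj}).\tag{2}$$
It is the same from both ends, vanishes on diagonals of faces, and sums to $0$ at each vertex. The kernel of $\mu\mapsto\theta$ consists of the functions $u_i+u_j$. By counting dimensions, its image is the space of all functions with zero vertex sums.

Call an edge *singular* if it lies in a tangent support plane. The turning rule gives:

(S) *The two faces at a non-singular edge are of the same kind. The angle is positive if the edge is of that kind too, and negative otherwise.*

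If all edges at $i$ are of one kind, the tangent plane at $v_i$ supports $P$, and $v_i$ is isolated in $P\cap Q$. Otherwise this plane cuts the vertex figure. There are then exactly two *mixed sectors* at $i$, that is, pairs of consecutive edges of different kinds, and each contains a chord. So the chords form disjoint cycles through the non-isolated vertices, and their arcs form the boundary of $P\cap Q$.

At such a vertex the tangent plane contains an interior direction $(u,0)$ of the vertex figure, and $\det(d_f,u)>0$ for all $f$. Thus $d_f$ sweeps back and forth over an arc of length less than $\pi$. The ends of this arc correspond to the mixed sectors $f_1,f_2$, and
$$d_{f_1}+d_{f_2}=\sum_{f\ne f_1,f_2}d_f.\tag{3}$$

Finally, let $c$ be a simple closed curve in the dual of the triangulation. Denote vertices on one side of it by $u$, and on the other by $w$. Summing (2) gives
$$\sum_{e\in c}\theta(e)=\sum_{(u,w,w')}(\mu_{uw}-\mu_{uw'}),\tag{4}$$
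where the right-hand sum is over the positively ordered triangles of this form met by $c$.

## 3. Necessity

We prove Proposition 1.4. Let $P$ be transverse and $\Omega=P\cap Q$. Each ruling meets $\Omega$ in a segment, a point, or not at all.

### 3.1. Combinatorics

**Case 1: every tangent plane meets the interior of $P$.** No edge is singular, so all faces are of one kind, say increasing. No vertex is isolated in $\Omega$.

Every ruling meets the interior of $P$, since otherwise some plane containing it would miss the interior. So $\Omega$ is an annulus, and there are exactly two cycles of chords. Decreasing edges occur only in mixed faces, two in each. The mixed faces therefore form closed strips, each bounded by two cycles of chords. Hence there is one strip, and the graph is a drum.

**Case 2: some tangent plane misses the interior of $P$.** Such a plane touches $P$ in at most an edge, and can be moved off $P$ among tangent planes. Send it to infinity, so that $P$ is bounded and $Q$ is $z=xy$.

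The components $\Omega_1,\dots,\Omega_k$ of $\Omega$ are points or disks. They have disjoint projections to the $x$-axis, and we number them from left to right. If $x_0$ separates two projections, the ruling $x=x_0$ lies in a plane missing $P$. Hence some $(x-x_0)(y-y_0)$ has constant sign on $P\cap Q$. After reversing $y$ if necessary, it follows that each $\Omega_{j+1}$ lies strictly above and to the right of $\Omega_j$.

The vertices in $\Omega_j$ form the $j$-th bead. Segments between different beads are increasing. If $\Omega_j$ is a disk, its boundary consists of strictly monotone arcs. Let $L,T,R,B$ be its leftmost, top, rightmost and bottom points. They divide the cycle of chords into increasing upper and lower paths and decreasing right and left paths. We have $T\ne R$ and $L\ne B$, since otherwise the tangent plane at that vertex would support $P$. If $k=1$, the same argument gives $L\neq T$ and $R\ne B$.

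The tangent planes missing the interior of $P$ are those at the points of the $k$ *gap rectangles*
$$[x(R_j),x(L_{j+1})]\times[y(T_j),y(B_{j+1})],$$
the last of which contains $(\infty,\infty)$. The planes at the four corners of such a rectangle meet $P$ in $T_jR_j$, $R_jB_{j+1}$, $B_{j+1}L_{j+1}$ and $L_{j+1}T_j$. Those of these segments which are not points are the singular edges. They will be the seams.

The curve $\partial\Omega_j$ bounds two disks in $\partial P$, and the edges entering one of them are decreasing. That disk contains no vertex, since an edge to another bead is increasing. The seams $TR$ and $LB$ cut two side caps off it. The remaining decreasing edges join the upper path to the lower path, and form a ladder. If $k=1$, the symmetric argument describes the other disk and finishes the proof.

Let $k\ge2$. A mixed decreasing face has vertices on both branches of a hyperbola $(x-x_0)(y-y_0)=c$ with $c>0$. There are two possibilities.

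- If $\Omega$ lies on the side $\ge c$, then $(x_0,y_0)$ lies in a gap rectangle, and the vertices of the face lie on the two paths facing this gap.
- If $\Omega$ lies on the side $\le c$, they lie on the left path of the first bead and the right path of the last.

Thus each such face is attached to a gap. Across each of its two increasing edges lies another face attached to the same gap, unless that edge is a seam of the gap. These faces therefore form a single strip from $T_jL_{j+1}$ to $R_jB_{j+1}$, which contains all chords of the two paths. This is the ladder of the gap.

What remains is two disks without interior vertices, made of pure increasing faces. Let $\phi\ge0$ be the support inequality of such a face, restricted to $Q$. At its vertices $(\phi_x,\phi_y)$ has signs $(+,-)$ or $(-,+)$, and these signs do not change across non-singular edges. In the first case the face meets beads only along upper paths, and in the second only along lower paths. So the graph is a necklace.

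### 3.2. Angle conditions

Condition (i) follows from (S), and (ii) follows from (2).

For (iii), put the plane at infinity in the gap preceding $U$. Then $a_{uw}>0$ and $b_{uw}>0$ for all $u\in U$ and $w\notin U$. Fix $u_0\in U$. The differences $\mu_{u_0w}-\mu_{u_0w'}$ sum to zero over the triangles in (4), so
$$\sum_{e\text{ leaving }U}\theta(e)=\sum_{(u,w,w')}\log\frac{m_{uw}\,m_{u_0w'}}{m_{uw'}\,m_{u_0w}}.$$
By (1), each term has the sign of $\det(v_u,v_w,v_{w'},v_{u_0})$, which is non-negative.

Suppose the sum is zero. Since $u_0$ is arbitrary, the plane of each triangle $(u,w,w')$ contains $U$. Symmetrically, the plane of each triangle $(w,u,u')$ contains the complement of $U$. Both sets have at least two vertices, so a triangle of the first sort exists, and its face also contains one of the second sort. Then all vertices are coplanar, a contradiction. ∎

## 4. Properness

### 4.1. Two consequences of admissibility

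**Lemma 4.1.** *Let $\theta\in\mathcal A$.*

(a) *Every vertex of its graph has degree at least $3$.*

(b) *If $v=L=T$ or $v=R=B$ in a bead with more than one vertex, then $\theta$ has negative sum over the edges joining $v$ to its own bead.*

*Proof.* (a) An edge between two consecutive one-vertex beads has negative weight, by (ii) and (iii). So a one-vertex bead between two others cannot have degree $2$. As $N\ge5$, inspection leaves three possibilities for a vertex $v$ of degree $2$:

- $v$ lies on a cycle of length $2$ in a drum;
- $k=1$, and $v$ is a corner between two paths of length $1$;
- $k=2$, $v$ lies in a two-vertex bead, and its two seams to the other bead coincide.

Let $p,q$ be the neighbours of $v$, and let $V'$ be the set of the remaining $N-3$ vertices. Add the equations (ii) over $V'\cup\{v\}$ and subtract those at $p$ and $q$. This shows that the total weight of the edges inside $V'$ equals that of the edges joining $p$ to $q$. In each case the former edges exist and have positive weights, while the latter are rungs of negative weight. This is impossible.

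(b) The edges inside the bead which avoid $v$ have positive weights. By (ii) and (iii), the total weight inside the bead is negative, unless only one vertex lies outside it. In that case the total is zero, and some edge inside the bead avoids $v$. ∎

### 4.2. The proof of Lemma 1.6

Let $P_n\in\mathcal P$ have angles $\theta_n\to\theta\in\mathcal A$, and let $\Gamma$ be the graph of $\theta$. We pass to subsequences freely. We may assume that one triangulation $\Delta$ refines $\Gamma$ and the graphs of all the $P_n$, and that the signs of $a_e,b_e$ on $\Delta$ are constant.

Since $\theta_n$ determines $\mu$ up to $u_i+u_j$, we can rescale the $\xi_i$ so that each $m_e$, $e\in\Delta$, has a finite non-zero limit. The directions of all the $d_f$ then converge. We may still multiply $\xi_i$ and $\eta_i$ by a common factor, which rescales the vectors $s_f$ at $i$ and no others.

Put $A_{ij}=|a_{ij}|+|b_{ij}|$ for all pairs. The symbols $\lesssim$ and $\asymp$ refer to constants independent of $n$. For a face $F$ of $\Gamma$ at $i$, let $s_{i,F}$ be the sum of the $s_f$ over the triangles of $F$ at $i$. If $j,l$ are the neighbours of $i$ in $F$, then
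$$|s_{i,F}|\asymp A_{jl}/(A_{ij}A_{il}).$$
We normalize so that $\max_F|s_{i,F}|=1$ at each vertex.

**Step 1: mixed sectors of $\Gamma$ satisfy $|s_{i,F}|\asymp1$.** The limit of the arc swept at $i$ has length less than $\pi$. This is clear if it crosses at most one axis. It crosses two only in the situation of Lemma 4.1(b), and the inequality there says exactly that its length is less than $\pi$.

Each mixed sector $F_r$, $r=1,2$, consists of the triangle $f_r$ of (3), and possibly a second triangle $f_r'$ with the same limit direction. Put $D_r=-s_{i,F_r}=d_{f_r}-d_{f_r'}$, omitting $d_{f'_r}$ if there is no second triangle. Then
$$D_1+D_2={\sum}'d_f,$$
the sum being over the triangles in the other sectors. By Lemma 4.1(a) such triangles exist, and their limit directions are interior to the arc.

Let $\ell$ be the unit linear form vanishing on $d_{f_2}$ and positive on $d_{f_1}$. Then $\ell(D_2)\le0$, so
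$$\ell(D_1)\ge{\sum}'\ell(d_f)\gtrsim{\sum}'|d_f|.$$
The same argument bounds $|D_2|$ from below, and $|D_1|$ and $|D_2|$ differ by at most $\sum'|d_f|$. Hence both are $\asymp1$. Since $\ell(D_1)>0$, we also obtain
$$|d_{f_1'}|\lesssim|d_{f_1}|.\tag{5}$$

**Step 2: chords satisfy $A_e\asymp1$, and all triangles satisfy $|s_f|\lesssim1$.** If $h,i,j,l$ are consecutive vertices of a face $F$ of $\Gamma$, then
$$A_{ij}^2\,|s_{i,F}|\,|s_{j,F}|\asymp\frac{A_{hj}A_{il}}{A_{hi}A_{jl}}.$$
For a triangle the right side is $1$. For a pure face it is $\gtrsim1$ by Ptolemy's relation, because the $x$-coordinates of the vertices are in cyclic order. So the edges of these faces have $A_e\gtrsim1$, and chords of triangles have $A_e\asymp1$.

For a mixed quadrilateral, let $\Pi_c,\Pi_r,\Pi_d$ be the products of $A$ over its two chords, its two other sides, and its two diagonals. All four sectors are mixed. So $A_e^2\asymp\Pi_d/\Pi_r$ on the chords, and $A_e^2\asymp\Pi_d/\Pi_c$ on the other sides. By Ptolemy's relation each product is $\lesssim$ the sum of the other two, and (5) gives $\Pi_c\lesssim\Pi_r$.

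If $A_e\to0$ on one side of this quadrilateral, then $\Pi_d/\Pi_r\to0$. Hence $\Pi_c\asymp\Pi_r$, and $A_e\to0$ on all four sides. The adjacent faces must then be mixed quadrilaterals with the same property, and so on over the whole sphere. This is impossible, since some sector is not mixed.

Therefore $\Pi_d\asymp\Pi_r$, which proves the claim about chords. In a split mixed sector, $|s_{f_1}|/|s_{i,F_1}|\asymp\Pi_r/\Pi_d\asymp1$, and (5) bounds the second triangle. In the other sectors the $s_f$ are almost parallel, so each is $\lesssim|s_{i,F}|$.

**Step 3: for each edge $ij$ of $\Delta$, the cross-ratio $|a_{ih}a_{jl}/(a_{il}a_{hj})|$ stays away from $0$ and $\infty$.** Suppose not. After Möbius transformations, every $x$-coordinate tends to $0$ or to $\infty$. We can arrange that $i$ and one of $h,l$ tend to $0$, while $j$ and the other tend to $\infty$.

Let $U$ be the set of vertices tending to $0$. The edges of $\Delta$ leaving $U$ form disjoint closed dual curves. Let $c$ be the one through $ij$. It does not encircle a single vertex.

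Rescale temporarily so that $|a_{uw}|\to1$ for $u\in U$, $w\notin U$, while $a\to0$ for pairs on the same side. Each endpoint of an edge $uw$ of $c$ lies in a triangle with one vertex of each side besides itself. At that endpoint $|s_f|\to\infty$. Hence the scale-invariant quantity
$$A_{uw}^2\,\max_{f\ni u}|s_f|\,\max_{f\ni w}|s_f|$$
tends to infinity. By Step 2, $c$ crosses no chord.

Next, follow the basis $(\eta_u,\eta_w)$ along $c$. In a triangle $(u,w,w')$,
$$\eta_{w'}=\frac{b_{uw'}}{b_{uw}}\,\eta_w+\frac{b_{w'w}}{b_{uw}}\,\eta_u,$$
and similarly in triangles of the other sort. Since $|b_e|\asymp|a_e|$ on $\Delta$, these changes of basis are bounded and asymptotically diagonal. Their product around $c$ is the identity, so $\prod b_{uw'}/b_{uw}\to1$. The same holds for $a$. By (4), the limit angles satisfy $\sum_{e\in c}\theta(e)=0$.

In a drum, the only closed curve crossing no chord runs along the ladder, where the sum is negative. In a necklace with $k=1$ there is no such curve.

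If $k\ge2$, each bead lies on one side of $c$. Whenever $c$ runs through a gap, it separates a vertex of $U$ from a vertex outside $U$ in the two adjacent beads. The beads are cyclically ordered in $x$, and $U$ is cut out by an interval, so this happens exactly twice. Thus $c$ bounds a union of consecutive beads, with at least two vertices on each side. This contradicts (iii).

**Step 4: the limit.** By Step 3 the cross-ratios in $x$ are bounded, and by (2) so are those in $y$. After normalizing one triangle, all the vertices converge, and no triangle degenerates.

By Step 1, every sector of $\Gamma$ has a limit angle less than $\pi$. So the faces of $\Gamma$ converge to strictly convex polygons in non-tangent support planes of the limit cone. Adjacent faces lie in different planes, because the $d_f$ turn by a non-zero angle across each edge of $\Gamma$, and an angle of $\pi$ is excluded by Step 1 or by $\sum s_f=0$ and Lemma 4.1(a).

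Each limit polygon is therefore a whole facet, and the cone contains no line. The limit is a transverse polyhedron with the given frame and angles $\theta$. ∎

**Remark 4.2.** Condition (iii) for the limit was used only through Lemma 4.1 and at the end of Step 3. Suppose $\theta$ satisfies (i), (ii) and the conclusions of Lemma 4.1, but not (iii). By Proposition 1.4 the $P_n$ cannot converge, so the situation of Step 3 occurs, with $c$ bounding a union of beads. The same is true with $y$ in place of $x$.

## 5. Topology

We prove Proposition 1.5.

### 5.1. The space $\mathcal A$

**Lemma 5.1.** *A weighted ladder on two given paths, with negative weights off the end rungs, is determined by its vertex sums $\rho(v)$, and depends continuously on them. The only constraints are that $\rho<0$ at interior vertices of the rails and that both rails have the same total.*

*Proof.* This is clear if a rail is a single vertex. Otherwise, cut the real line at the proper partial sums of $-\rho$ along the first rail. Each vertex receives an interval, and the two end vertices receive half-lines. Do the same for the second rail. Join two vertices when their intervals overlap, with weight minus the length of the overlap. The two infinite overlaps are the end rungs, whose weights are then fixed by $\rho$. Every weighted ladder arises in this way. ∎

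**Drums.** Choose weighted caps with the same total weight. They form a connected set, since we can shrink the diagonals to zero while rescaling. Condition (ii) prescribes the sums $\rho$. The ladders with these sums are obtained as above from two subdivisions of a circle, and are parametrized by their relative rotation. So $\mathcal A$ is connected.

**Necklaces.** Let $\lambda$ denote the positive weights in (i), and let $g_j$ be the total weight of the ladder in gap $j$. Condition (iii), and condition (ii) at one-vertex beads, involve only $(\lambda,g)$.

Given such $(\lambda,g)$, Lemma 5.1 leaves four unknowns in each larger bead: the sums of the gap ladders at its corners. They satisfy three independent linear equations. Two come from the adjacent $g_j$, and one says that the two rails inside the bead have equal totals. So it suffices to show that the set of $(\lambda,g)$ is connected.

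Shrink the diagonals of the side caps to zero. Let $o$ be the corner $T$ of a bead with more than one vertex. If some diagonal of the upper cap avoids $o$, choose one, $ij$, which lies on a face containing $o$. Transfer its weight gradually to both $oi$ and $oj$. If one of these is a seam, add the weight to the corresponding $g$.

This move creates no crossing, preserves the sums at one-vertex beads, and does not decrease any sum in (iii). After finitely many moves, all diagonals of the upper cap end at $o$. Treat the lower cap in the same way, using the corner $R$. The pairs $(\lambda,g)$ of this special form make up a convex set.

### 5.2. The space $\mathcal P$

An inscribed polyhedron with no two vertices on a ruling is transverse. In the following examples we choose the vertices in this way.

**Drums.** On $X^2+Y^2-Z^2=1$, take regular polygons with the prescribed numbers of vertices at heights $\pm H$. One of them has at least three vertices. For large $H$ their convex hull contains the waist in its interior, so every ruling meets the interior. The hull is a drum with the required frame.

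**Necklaces with $k\ge2$.** On $z=xy$, take the convex hull of the points $(j-\frac14,j+\frac14)$ and $(j+\frac14,j-\frac14)$, for $1\le j\le k$. Let $K$ be a small smooth strictly convex neighbourhood of it, transverse to $Q$.

As in Section 3.1, the two points of index $j$ lie in one disk of $K\cap Q$, and these $k$ disks are arranged increasingly. The boundary of each disk has a short increasing arc near each of its two points, and two decreasing arcs between them. Choose the vertices of the upper and lower paths on the short arcs, and the interior vertices of the right and left paths on the middle parts of the decreasing arcs. For a one-vertex bead choose a single point.

All these points are vertices of their convex hull $P$, by strict convexity of $K$. Points on one disk are linked by decreasing segments, so they form a single bead. Since $P\subset K$, each lies on the intended path.

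**Necklaces with $k=1$.** Let $K$ be a small ball about the origin. Choose $L,T,R,B$ near the four extreme points of $K\cap Q$, with
$$x_L<x_T<x_B<x_R,\qquad y_B<y_L<y_R<y_T,$$
and the other vertices on the arcs between them. No point $(x_0,y_0)$ separates these four into opposite quadrants, so there is only one bead. ∎

## 6. Rigidity

### 6.1. Infinitesimal rigidity

We use Alexandrov's form of Dehn's theorem ([Al]; see [CS2, Section 6]). If the faces of a convex polyhedron in Euclidean $3$-space are triangulated by diagonals, then every first-order motion of the vertices preserving all lengths in the triangulation is a Killing field.

**Lemma 6.1.** *Let $P$ be inscribed, not necessarily transverse, and let $\Delta$ triangulate its faces. The map $(\xi_i,\eta_i)_i\mapsto([a_e:b_e])_{e\in\Delta}\in(\mathbb{RP}^1)^{3N-6}$ is a submersion at $P$.*

*Proof.* A vector in the kernel satisfies $\dot a_eb_e=a_e\dot b_e$ for all $e\in\Delta$. Consider the bilinear form with $\langle v_i,v_j\rangle=a_{ij}b_{ij}$, and the covectors
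$$\phi_i=\langle\dot\xi_i\otimes\eta_i-\xi_i\otimes\dot\eta_i,\ \cdot\ \rangle.$$
They satisfy $\phi_i(v_i)=0$, and $\phi_i(v_j)+\phi_j(v_i)=0$ on $\Delta$.

In an affine chart containing $P$, these are the equations of a Euclidean first-order isometric motion. Their solutions therefore form a space of dimension $6$. The map $(\dot\xi,\dot\eta)\mapsto\phi$ has an $N$-dimensional kernel. So the rank of our map is at least $4N-(N+6)=3N-6$. ∎

### 6.2. The proof of Lemma 1.7

**Openness.** Let $P\in\mathcal P$. A point $\theta'\in\mathcal A$ near $\Psi(P)$ has its graph contained in one of finitely many triangulations of the faces of $P$. By Lemma 6.1 and (2), there is a nearby configuration on $Q$ with angles $\theta'$ on this triangulation.

The edges of $P$ remain strictly convex. By (1), (S) and (i), each diagonal is flat or strictly convex according as its weight is zero or not. So the configuration is a transverse polyhedron with the same frame and angles $\theta'$.

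**Injectivity.** Let $\Psi(P)=\Psi(P')$, and suppose first that the graph is a triangulation. After exchanging $x$ and $y$ or reversing $y$, the two polyhedra have the same orientation and the same kinds of edges.

At each vertex, a diagonal linear map then makes $s'_f=r_fs_f$ with $r_f>0$. For consecutive triangles $f,f'$, the ratio $r_{f'}/r_f$ is the quotient of the cross-ratios in $x$ of $P'$ and $P$ at their common edge $e$. It is therefore the same from both ends of $e$. Label $e$ by $\epsilon_e\operatorname{sgn}(r_{f'}-r_f)$.

Summing $\sum r_fs_f=0$ by parts gives
$$\sum_j(r_{f'}-r_f)(W_j,1)=0.$$
This is a linear relation among the vertices of the convex vertex figure, and the signs of its coefficients are the labels. So either all labels at the vertex vanish, or they change sign at least four times.

By Cauchy's combinatorial lemma [Al], all labels vanish. The cross-ratios of $P$ and $P'$ then agree in $x$ and in $y$, and the polyhedra are equivalent.

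In general, perturb the vertices of $P$ on $Q$ so that it becomes simplicial. By the proof of openness, $P'$ has a perturbation with the same angles. The perturbations have equal cross-ratios, and in the limit so do $P$ and $P'$. ∎

### 6.3. The proof of Theorem 1.2

Necessity is Proposition 1.4. If all beads are single vertices, then (i)–(iii) are the conditions of [DMS, Theorem 1.4], with the seams as equator, and that theorem gives existence and uniqueness. For every other frame, the image of $\Psi$ is non-empty, open and closed in the connected space $\mathcal A$. So $\Psi$ is a bijection. ∎

## 7. Tangent faces

We now prove Theorem 1.3.

### 7.1. Necessity

Let $P$ be inscribed, with graph $\Gamma$. By Lemma 6.1, the ratios $m_e\in\mathbb{RP}^1$ on a triangulation can be perturbed freely. The graph is unchanged as long as (1) vanishes at each diagonal.

Two vertices of a face lie on a ruling only if the face is tangent. A tangent face is a triangle, a quadrilateral whose diagonals lie on rulings, or a quadrilateral with two opposite sides $e,e'$ on rulings of different families. The values $0$ and $\infty$ of $m$ are constrained only in the last case, where flatness reads $m_e=C/m_{e'}$. Here $C$ is the product of $m$ over the other two sides. These sides are of the same kind, so $C>0$.

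Such quadrilaterals form open chains and closed rings. Along an open chain, the equations have finite non-zero solutions arbitrarily close to the given one. We may therefore assume that the only tangent faces are those of closed rings. If there is no ring, in particular if no edge lies in $Q$, then Theorem 1.2 gives case (1).

Call the edges of a ring that lie on rulings its *ties*. The plane of a face of a ring can be moved off $P$ among tangent planes, because the point of tangency lies outside the face. As in Section 3.1, the components of $P\cap Q$ are then arranged increasingly and separated by gap rectangles. Each face of a ring is tangent at a corner of one of these rectangles.

If a tie is not a whole component of $P\cap Q$, its ruling carries a side of just one rectangle. The ring then turns along that side from one corner to the next.

If a tie is a whole component, each of the two adjacent rectangles has a side whose ruling passes through an end of the tie and carries no tie. The ring then passes from one rectangle to the other. The next tie is again a whole component, since otherwise the ring would turn around the rectangle until it reached that side.

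So there are two possibilities. Either all components are ties, which is case (3), or each ring has four faces and goes around a single rectangle.

In the second situation, write the ties of a ring as $TT^*$, $RR^*$, $BB^*$, $LL^*$, the starred ends being those nearer to the gap. Since $C>0$, we can perturb $P$ so that all four ties become decreasing while three of the four faces stay flat. Doing this for each ring gives a transverse polyhedron whose graph is $\Gamma$ with at most one extra diagonal per ring. Its gap rectangles are close to those of $P$. The corners of each gap with a ring are $T,R,B,L$, and the ties are the end edges of the two paths facing it.

Delete the extra diagonals and contract the ties. This gives a necklace from which $\Gamma$ is obtained by inserting belts at a set $J$ of gaps. The angles still satisfy (i), and they satisfy (ii) away from the corners of these gaps.

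Changing the weights of the four seams of a gap changes the four corner sums by an arbitrary vector with zero alternating sum. So the relaxed form of (ii) can be arranged. Finally, add a large constant to $T_jL_{j+1}$ and $R_jB_{j+1}$, and subtract it from the other two seams. This preserves the vertex sums and makes every sum in (iii) through that gap positive. The other sums in (iii) have not changed. We are in case (2).

### 7.2. Sufficiency

Case (1) is Theorem 1.2.

**Case (3).** Take an even number of equally spaced points on the waist of $X^2+Y^2-Z^2=1$. Through them take rulings alternately from the two families, and cut these by the planes $Z=\pm h$ with $h$ small. Consecutive rulings are coplanar, so the resulting points span a prism.

Now move the vertices of each base along their rulings, tilting the plane of the base slightly about the prescribed diagonals, one after another. The lateral faces stay flat, and we obtain the required graph.

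**Case (2).** For $j\in J$, let $G_j$ be the disk enclosed by the seams of gap $j$. We realize the outside and the disks separately, and then glue them.

*The outside.* Empty each $G_j$. The two diagonals of its boundary contribute to the alternating corner sum with opposite signs. So by adding at most one of them as a rung, and adjusting the seams as above, we obtain an admissible function. Since $\Psi$ is onto, it is realized by a polyhedron $P_0$. If only four vertices remain, take instead two decreasing pairs of points in increasing position. They span a flat quadrilateral or a tetrahedron with either arrangement of diagonals, as required.

*The disks.* Complete $G_j$ to a necklace with two beads, each having $L=T$ and $R=B$. For the two missing paths use paths of length $2$, with weights $1$. Keep the given weights in $G_j$, except on the two seams inside the beads. Choose these so that each bead has total weight $-s/2$, with $s>0$. By Lemma 5.1, condition (ii) determines the second ladder, and the resulting function is admissible.

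As $s\to0$, the conclusions of Lemma 4.1 persist, because of the new positive edges. The only sum in (iii) is $s$, and it tends to zero. By Remark 4.2, along a subsequence the two beads can be normalized to shrink to $(0,0)$ and $(\infty,\infty)$. We can also arrange that the rectangle of the gap containing $G_j$ is $[-\infty,0]^2$.

*Gluing.* Normalize the $j$-th rectangle of $P_0$ to be $[-\infty,0]^2$ as well. In homogeneous coordinates $(t,x,y,z)$, with $tz=xy$, both polyhedra lie in the positive orthant. Each has one vertex on each of the four edges $e_te_x$, $e_xe_z$, $e_ze_y$, $e_ye_t$.

Let $\phi=(\phi_t,\phi_x,\phi_y,\phi_z)$ be a support inequality of either polyhedron which does not belong to the rectangle. Evaluating it at these four vertices shows that one of two things happens:

- $\min(\phi_t,\phi_z)<0$ and $\phi_x,\phi_y>0$;
- $\min(\phi_x,\phi_y)<0$ and $\phi_t,\phi_z>0$.

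These two open conditions describe the two sides of the cycle of seams. The first is the side of the gap.

For small $s$, the vertices of $G_j$ are close to $e_t$ and $e_z$. They therefore lie strictly inside all support planes of $P_0$ on the second side. Conversely, evaluating at the four corners of $G_j$ shows that each face of $G_j$ satisfies
$$\phi_t,\ \phi_z\ \ge\ -\delta\min(\phi_x,\phi_y),$$
where $\delta\to0$ with $s$. So for small $s$ these faces have $P_0$ strictly on their inner side.

The convex hull of $P_0$ and $G_j$ thus has among its faces those of $G_j$, those of $P_0$ outside the gap, and four quadrilaterals in the coordinate planes. These form a closed surface, so there are no others. The remaining gaps are unaffected, and we repeat the construction for each $j\in J$. ∎

**Remark 7.1.** Theorem 1.3 would be false with case (1) alone. A cube with a diagonal added to one face belongs to case (3). It has no transverse realization, because the relations $m_{ih}m_{jl}=m_{il}m_{hj}$ for five faces of a cube imply the relation for the sixth.

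## References

[Al] A. D. Alexandrov, *Convex Polyhedra*, Springer, 2005.

[CS1] H. Chen and J.-M. Schlenker, *Weakly inscribed polyhedra*, arXiv:1709.10389.

[CS2] Q. Chen and J.-M. Schlenker, *Hyperideal polyhedra in the 3-dimensional anti-de Sitter space*, arXiv, 2019.

[DMS] J. Danciger, S. Maloni and J.-M. Schlenker, *Polyhedra inscribed in a quadric*, Invent. Math. 221 (2020), 237–300.

[HRS] C. D. Hodgson, I. Rivin and W. D. Smith, *A characterization of convex hyperbolic polyhedra and of convex polyhedra inscribed in the sphere*, Bull. Amer. Math. Soc. 27 (1992), 246–251.

[Ri] I. Rivin, *A characterization of ideal polyhedra in hyperbolic 3-space*, Ann. of Math. 143 (1996), 51–70.

[St] J. Steiner, *Systematische Entwicklung der Abhängigkeit geometrischer Gestalten von einander*, Berlin, 1832.
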